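\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\fingerprintq}{\textsc{Fingerprint}}
\newcommand{\size}{\mathit{size}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\lchild}{\mathit{left}}

\title{Fingerprints in Compressed Strings without Heavy Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bille, Cording, G{\o}rtz, Sach, Vildh{\o}j and Vind proved that a string of length $N$ given by a Straight Line Program (SLP) of size $n$ can be stored in $O(n)$ space so that the Karp-Rabin fingerprint of any substring is computed in $O(\log N)$ time, and in $O(\log\log N)$ time if the SLP is linear. We give a short proof of both bounds. For general SLPs we need no path decomposition, no biased search tree and no balancing of the grammar. The data structure is one hash table with at most $n$ entries, and a prefix query is one loop with at most $2\log N+1$ iterations. For Linear SLPs a prefix query is two predecessor searches.
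\end{abstract}

\section{Introduction}
Let $S$ be a string of length $N$ that is represented by a grammar of size $n$, and let $\phi$ be a Karp-Rabin fingerprint function~\cite{KR}. The query $\fingerprintq(i,j)$ asks for $\phi(S[i,j])$. Fingerprints test substrings for equality with high probability, so these queries are a basic tool for computing on $S$ without decompressing it. A table of all prefix fingerprints answers them in constant time, but takes $\Theta(N)$ space. Walking down the grammar needs only $O(n)$ space, but may take $\Theta(n)$ time. Bille et al.~\cite{fingerprints} obtained the following bounds, of which we give a new proof.

\begin{theorem}[Theorem~1 of~\cite{fingerprints}]\label{thm:fp}
For every SLP $G$ of size $n$ producing a string $S$ of length $N$, there is a data structure of $O(n)$ words that answers $\fingerprintq$ queries on $S$ in
\begin{enumerate}
\item[(i)] $O(\log N)$ time, and
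\item[(ii)] $O(\log\log N)$ time when $G$ is a Linear SLP.
\end{enumerate}
\end{theorem}

\noindent As in~\cite{fingerprints}, the model is a RAM with words of $\Theta(\log N)$ bits. The query times are worst case. The only results that we use without proof are static perfect hashing and predecessor search.

The difficulty lies in part (i). We keep one occurrence of every rule in the parse tree and regard the other occurrences as copies of it. This cuts $S$ into at most $n$ phrases, and a query jumps from copy to original until it meets a single character. We keep each rule below its \emph{most frequent parent}. The frequency of the current rule then doubles with every jump, so there are at most $\log N$ jumps. It remains to find the phrase in which a jump lands. If we know its length within a factor of two, three hash table lookups suffice. The lengths never increase along the jumps, so we can guess them with a counter that only goes down, and the whole query makes at most $\log N$ wrong guesses.

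\subsection{Earlier proofs and related work}
The original proof of (i) adds fingerprints to the random access structure of Bille, Landau, Raman, Sadakane, Satti and Weimann~\cite{access}, which performs biased searches in the forest formed by the heavy paths of the grammar. Ganardi, Je\.z and Lohrey~\cite{GJL} later showed that every SLP can be rebuilt with size $O(n)$ and height $O(\log N)$, after which (i) follows by walking down the grammar. Their proof splits the grammar into disjoint \emph{symmetric centroid paths} and recursively builds weight-balanced grammars for the suffixes of weighted strings. Stronger grammar transformations are given by Ganardi~\cite{contracting} and by Duyster and Kociumaka~\cite{DK}, who also obtain better time-space trade-offs.

The simplest earlier route to (i) that we know skips the rebuilding. It is suggested in~\cite{GJL} and worked out for random access by Takasaka and I~\cite{TI}. One decomposes the grammar into symmetric centroid paths, orders the subtrees hanging off each path, and builds an interval-biased search tree for each path. A query that enters a path translates its position to the top of the path and searches the tree, and the search costs are bounded by a telescoping sum. Our proof has no paths and no search trees, and its time analysis only counts loop iterations. In exchange it uses hashing and the fact that fingerprints can be subtracted, and it does not produce a balanced grammar.

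Several ingredients are borrowed. Pruning a parse tree into phrases is due to Rytter~\cite{Rytter}, who keeps the leftmost occurrences. The two quantities that measure our progress, the frequency and the length of a rule, are those that define the decomposition in~\cite{GJL}. Our doubling argument is the heavy edge argument~\cite{HT}, applied to incoming edges as in~\cite{GJL}. Bannai et al.~\cite{Bannai} obtain $O(n)$ phrases with $O(\log N)$ jumps by starting from a balanced grammar. Shibata et al.~\cite{LZBE} and Cicalese et al.~\cite{Cicalese} answer random access queries by jumping between phrases, and both exploit shrinking phrase lengths through biased search trees. To get logarithmic time, the former also use symmetric centroid paths, while the latter assume a parse with few jumps or first balance the grammar. Hashing objects by size class and grid cell is a standard device in geometry, see e.g.~\cite{Mirtich}. What is new, to our knowledge, is that the right choice of occurrences already gives $\log N$ jumps in an \emph{arbitrary} grammar (Lemma~\ref{lem:jumps}), and that a decreasing counter can then replace all biased searching.

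For part (ii), which was already short, we follow the outline of~\cite{fingerprints}. We only remove its level ancestor data structure, using the folklore reduction from level ancestors to predecessor search. We do not revisit the further results of~\cite{fingerprints} on finger queries and longest common extensions.

\section{Preliminaries}
We write $S[i,j]$ for the substring from position $i$ to position $j$ inclusive, where positions start at $1$. Characters are integers of $O(\log N)$ bits, logarithms are binary, and $N\ge 2$.

An \emph{SLP} $G$ is an ordered directed acyclic graph in which all nodes are reachable from one root. A leaf is labelled with a character and produces that character. An internal node has a left and a right outgoing edge, possibly to the same node, and produces the concatenation of the strings of its children. We write $S(v)$ for the string produced by $v$ and $\size(v)$ for its length. The root produces $S$. In a \emph{Linear SLP} the root may have any number of children, but the right child of every other internal node is a leaf. This models LZ78 compression. In both cases the size $n$ is the number of nodes and edges.

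Unfolding $G$ gives the \emph{parse tree}, whose nodes are the paths in $G$ that start at the root. It has $N$ leaves and at most $2N$ nodes, so $G$ has at most $2N$ nodes as well.

We use two standard static data structures. In each of them a key may carry $O(1)$ words of data.

\begin{lemma}[Fredman, Koml\'os and Szemer\'edi~\cite{FKS}]\label{lem:dict}
A set of $m$ keys of $O(\log N)$ bits can be stored in $O(m)$ space so that a lookup takes $O(1)$ worst-case time.
\end{lemma}

\begin{lemma}[Willard~\cite{Willard}]\label{lem:pred}
A set of $m$ integers of $O(\log N)$ bits can be stored in $O(m)$ space so that the \emph{predecessor} of $q$, the largest stored integer that is at most $q$, is found in $O(\log\log N)$ worst-case time.
\end{lemma}

\subsection{Fingerprinting}
Fix a prime $p=N^{O(1)}$ and an integer $c$ not divisible by $p$. The fingerprint of a string $x$ is $\phi(x)=\sum_{i=1}^{|x|}x[i]\,c^i \bmod p$. Nothing below depends on how $p$ and $c$ are chosen. The usual rules for adding and subtracting fingerprints are summarized by the invertible matrices
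\[
M(x)=\begin{pmatrix}c^{|x|}&\phi(x)\\0&1\end{pmatrix} \bmod p,
\qquad\text{which satisfy}\qquad M(xy)=M(x)M(y).
\]
We always keep a matrix together with its inverse, so multiplication and inversion both take constant time. Let $\Phi(i)=M(S[1,i])$, and let $\Phi(0)$ be the identity matrix. Then
\begin{equation}\label{eq:sub}
M(S[i,j])=\Phi(i-1)^{-1}\,\Phi(j),
\end{equation}
so it suffices to compute $\Phi(i)$ for a given position $i\ge 1$.

\section{Fingerprints in SLPs}
We first cut $S$ into phrases, then show how to find a phrase, and finally describe the query.

\subsection{Phrases and jumps}
Let $\occ(v)$ be the number of paths in $G$ from the root to $v$, that is, the number of occurrences of $v$ in the parse tree. These occurrences cover disjoint parts of $S$, so $1\le\occ(v)\le N$. For each node $v$ other than the root, choose one incoming edge $(u,v)$ with $\occ(u)$ as large as possible and call it \emph{primary}. All other edges, including any edge parallel to a primary one, are \emph{secondary}. Since $\occ(v)$ is the sum of $\occ(u)$ over all edges $(u,v)$ entering $v$,
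\begin{equation}\label{eq:occ}
\occ(v)\ge\occ(u)\ \text{ for every edge }(u,v),
\qquad
\occ(v)\ge 2\,\occ(u)\ \text{ if the edge is secondary.}
\end{equation}

Redirect each secondary edge $(u,v)$ to a new leaf that produces $S(v)$, called a \emph{copy of $v$}. Every node still produces the same string, and every node except the root now has exactly one incoming edge. The result is therefore a tree $T$ that contains each node of $G$ exactly once and has as many edges as $G$. See Figure~\ref{fig:tree}.

The leaves of $T$, from left to right, cut $S$ into at most $n$ \emph{phrases}. Each phrase is either a \emph{character} (a leaf of $G$) or a copy. The leaves in the subtree of $T$ rooted at $v$ form an occurrence of $S(v)$ in $S$, which we call the \emph{source} of the copies of $v$. A \emph{jump} moves from a position in a copy to the position with the same offset in its source.

\begin{figure}[tb]
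\centering
\begin{tikzpicture}[x=9mm,y=8mm,cp/.style={draw,dashed,inner sep=3pt}]
\node (x4) at (5,4) {$X_4$};
\node (x3) at (3.2,3) {$X_3$};
\node (x2) at (7.2,3) {$X_2$};
\node (x1) at (6.5,2) {$X_1$};
\node[cp] (c2) at (2,1) {$X_2$};
\node[cp] (c1) at (4.5,1) {$X_1$};
\node (la) at (6,1) {\texttt{a}};
\node (lb) at (7,1) {\texttt{b}};
\node[cp] (ca) at (8,1) {\texttt{a}};
\draw (x4)--(x3) (x4)--(x2) (x3)--(c2) (x3)--(c1)
      (x2)--(x1) (x2)--(ca) (x1)--(la) (x1)--(lb);
\foreach \k/\ch in {1/a,2/b,3/a,4/a,5/b,6/a,7/b,8/a}{
  \node at (\k,0) {\texttt{\ch}};
  \node at (\k,-0.7) {\scriptsize\k};
}
\draw (0.5,-0.35) rectangle (8.5,0.35);
\foreach \k in {3.5,5.5,6.5,7.5}{\draw (\k,-0.35)--(\k,0.35);}
\end{tikzpicture}
\caption{A tree $T$ and its phrases for the SLP $X_4\to X_3X_2$, $X_3\to X_2X_1$, $X_2\to X_1\texttt{a}$, $X_1\to\texttt{ab}$. Copies are dashed. Position $3$ jumps to $8$ and then to $6$. It visits copies of $X_2$ and \texttt{a}, where $\occ(X_2)=2$ and $\occ(\texttt{a})=5$.}\label{fig:tree}
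\end{figure}

\begin{lemma}\label{lem:jumps}
Start at any position of $S$ and jump until a character phrase is reached. The lengths of the visited phrases never increase, and there are at most $\log N$ jumps.
\end{lemma}
\begin{proof}
A jump from a copy of $v$ lands in a leaf of the subtree of $T$ rooted at $v$, so the new phrase has length at most $\size(v)$. Suppose that it is a copy of some node $v'$, and let $u$ be its parent in $T$. Then $u$ is reachable from $v$ in $G$ and $(u,v')$ is secondary, so \eqref{eq:occ} gives
\[
\occ(v')\ \ge\ 2\,\occ(u)\ \ge\ 2\,\occ(v).
\]
Also by \eqref{eq:occ}, any node that has a copy occurs at least twice. Hence the $k$th copy visited is a copy of a node with at least $2^k$ occurrences, and $2^k\le N$.
\end{proof}

\subsection{Finding a phrase}
The \emph{level} of a phrase of length $w$ is $\lfloor\log w\rfloor$.

\begin{lemma}\label{lem:find}
In $O(n)$ space we can, given $i$ and $\ell$, test in constant time whether the phrase containing position $i$ has level $\ell$, and return the phrase if it does.
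\end{lemma}
\begin{proof}
Store each phrase $S[a+1,a+w]$ in the dictionary of Lemma~\ref{lem:dict} under the key $(\ell,\lfloor a/2^\ell\rfloor)$, where $\ell$ is its level. Two phrases of level $\ell$ start at least $2^\ell$ positions apart, so the keys are distinct. If such a phrase contains $i$, then $0<i-a<2^{\ell+1}$. Its key is therefore $(\ell,\lfloor i/2^\ell\rfloor-d)$ for some $d\in\{0,1,2\}$. We look up these three keys and check whether one of the phrases found contains $i$.
\end{proof}

\subsection{Answering a query}
The data structure is the dictionary of Lemma~\ref{lem:find}. With each phrase $P$ we store an integer $\delta_P$ and a matrix $A_P$ such that
\begin{equation}\label{eq:step}
\Phi(i)=A_P\,\Phi(i+\delta_P)\qquad\text{for every position $i$ in $P$.}
\end{equation}
For a character phrase at position $i$, take $\delta_P=-i$ and $A_P=\Phi(i)$. For a copy $S[a+1,a+w]$ with source $S[b+1,b+w]$, take $\delta_P=b-a$ and $A_P=\Phi(a)\Phi(b)^{-1}$. In this case $i+\delta_P$ is the target of the jump from $i$. We have $S[a+1,i]=S[b+1,i+\delta_P]$, so \eqref{eq:sub} gives $\Phi(a)^{-1}\Phi(i)=\Phi(b)^{-1}\Phi(i+\delta_P)$, which is \eqref{eq:step}.

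To compute $\Phi(i_0)$ we run the following loop.
\begin{quote}
\begin{tabbing}
\quad\=\quad\=\kill
$i\gets i_0$;\quad $f\gets$ identity matrix;\quad $\ell\gets\lfloor\log N\rfloor$\\
\textbf{while} $i>0$:\\
\>\textbf{if} the phrase $P$ containing $i$ has level $\ell$:\quad $f\gets fA_P$;\quad $i\gets i+\delta_P$\\
\>\textbf{else}:\quad $\ell\gets\ell-1$\\
\textbf{return} $f$
\end{tabbing}
\end{quote}

By \eqref{eq:step}, the equality $\Phi(i_0)=f\,\Phi(i)$ holds after every iteration. The returned matrix is thus $\Phi(i_0)$.

For the running time, observe that as long as $i>0$, the phrase containing $i$ has level at most $\ell$. This is true at the start. It remains true after a failed test, which shows that the level is not $\ell$. It remains true after a jump, because the new phrase is no longer than the old one. Consequently $\ell$ never becomes negative, and at most $\log N$ tests fail. By Lemma~\ref{lem:jumps} at most $\log N+1$ tests succeed, one for each jump and one for the final character phrase. Each iteration takes constant time by Lemma~\ref{lem:find}, and we store $O(1)$ words for each of at most $n$ phrases. This proves Theorem~\ref{thm:fp}(i).

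We add two remarks. First, the final phrase is the character $S[i_0]$, so the same loop gives the $O(\log N)$ time random access of~\cite{access}. Second, the construction does not decompress $S$. We compute $\occ(v)$ top-down in $G$, and $\size(v)$ and $M(S(v))$ bottom-up. One left-to-right pass over $T$ then gives $\Phi$ at all phrase boundaries, and every source begins at such a boundary.

\section{Fingerprints in Linear SLPs}
Let $r_1,\dots,r_k$ be the children of the root from left to right, and let $R(j)=\size(r_1)+\dots+\size(r_j)$. We store $R(0),\dots,R(k-1)$ in the predecessor structure of Lemma~\ref{lem:pred}, attaching $r_{j+1}$ and $\Phi(R(j))$ to $R(j)$. Given $i$, the predecessor of $i-1$ is the value $R(j)$ with $R(j)<i\le R(j+1)$. With $v=r_{j+1}$ and $t=i-R(j)$ we have
\[
\Phi(i)=\Phi(R(j))\,M(S(v)[1,t]).
\]

To find the last factor, arrange the nodes other than the root in a forest $F$ in which the parent of an internal node $x$ is its left child $\lchild(x)$ in $G$. This is essentially the dictionary tree of~\cite{fingerprints}. The roots of $F$ produce single characters, and $S(x)$ is $S(\lchild(x))$ followed by one character. Hence $v$ has an ancestor $u$ in $F$ (possibly $v$ itself) with $\size(u)=t$, and $S(u)=S(v)[1,t]$.

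Number the nodes of $F$ in preorder, so that $0\le\pre(x)<2N$. Any node $x$ with $\pre(u)<\pre(x)\le\pre(v)$ is a proper descendant of $u$ and so has size greater than $t$. Thus $u$ is the last node of size $t$ that does not come after $v$ in preorder. In a second predecessor structure we store, for each node $x$ of $F$, the key $2N\cdot\size(x)+\pre(x)$ with the matrix $M(S(x))$ attached. The predecessor of $2N\cdot t+\pre(v)$ is then the key of $u$, and it supplies $M(S(u))$.

Both structures hold at most $n$ keys of $O(\log N)$ bits, and $\Phi(i)$ is obtained with one search in each. The space is $O(n)$ and the time is $O(\log\log N)$, which proves Theorem~\ref{thm:fp}(ii).

\end{document}
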